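\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\dd{\mathrm{d}}
\def\hb{\hslash}
\def\sol{\mathsf{s}}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}
\def\DD{\mathbf{D}}
\def\mm{\mathfrak{m}}
\def\rr{\mathfrak{r}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The classical limit of QED for all times]{Classical electrodynamics of charges and fields from QED, for all times}
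\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Newton--Maxwell equation approximates the Pauli--Fierz dynamics of $n$ extended charges uniformly in time, through collisions, emission of radiation and radiative capture. The mean square error is of the optimal order $\hb$ on the whole time axis. The charges may have any strength, the forces have Coulomb range, and there is no infrared cutoff. In particular, the outgoing velocities and the radiated field converge to their classical values as $\hb\to0$. The proof combines a monotone sum of rest frame energies with a quantum version of the bootstrap argument.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many predictions of classical electrodynamics concern infinite times. The deflection of colliding charges, the spectrum of bremsstrahlung and the fall of a radiating electron onto a nucleus are examples. Bohr's correspondence principle asserts that quantum electrodynamics reproduces them as $\hb\to0$. The same assertion underlies the computation of classical observables from quantum scattering amplitudes \cite{KMO}. In these problems the limit $t\to\infty$ is taken first. Moreover, the coupling constant $e^2/\hb$ diverges in the classical limit, so that results at weak coupling do not apply.

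The Newton--Maxwell equation was derived from the Pauli--Fierz model by Knowles \cite{Kn} for coherent states, and by Ammari, Falconi and Hiroshima \cite{AFH} for general states. Both derivations hold at fixed time. Jougla and Leopold \cite{JL} recently bounded the error by $Ce^{ct^2}\hb^{1/2}$, which is small up to times of order $|\log\hb|^{1/2}$.

Here we remove the restriction on time. Suppose that the classical solution has distinct subluminal asymptotic velocities. One charge may be captured by an external potential. Theorem~\ref{thm:main} shows that the error is at most $C\hb^{1/2}$ \emph{for all} $t\geq0$, in the energy norm and with positions measured on the scale $t$. The classical limit of the scattering observables follows (Corollary~\ref{cor:main}). By Theorem~\ref{thm:cl}, the hypothesis holds on an open set of data, for arbitrary masses and charges. This set contains collisions with large impact parameters, and all the negative energy data of a model atom.

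The main obstacle is that vacuum fluctuations never decay, so that even an error $\hb/t$ in a differential inequality is fatal. We therefore use a functional that agrees, near each charge, with an exact conservation law: the energy in the rest frame of that charge. A photon passing from the vicinity of one charge to that of another is redshifted, because the charges recede from each other. This makes the functional almost decreasing, as long as the charges stay near their classical positions. Classically one would conclude by a bootstrap argument. A quantum state has tails, and we replace the bootstrap by an observable which shows that the total probability of escape is $O(\hb)$.

We now indicate the related literature. For finitely many degrees of freedom, classical limits of scattering go back to Yajima \cite{Ya} and Hagedorn \cite{Ha}; see \cite{Ka} for the Coulomb potential and \cite{GV} for many bosons. Asymptotic fields were studied semiclassically for the Yukawa model in \cite{AFO} and for the van Hove model in \cite{FF}. For the long time behavior of one classical charge, see \cite{BG,KS,IKS,Sp}. Our classical estimates follow the approach of these works, and the proof of Theorem~\ref{thm:cl}(iv) is the argument of Komech and Spohn \cite{KS}. Localized sums of energy and momentum come from the theory of multi-solitons \cite{MMT,CM}. The weight in Appendix~\ref{app} is a Lorentzian variant of Graf's vector field \cite{Gr}. The method of propagation observables is due to Sigal and Soffer \cite{SS}, see also \cite{DG}. Velocity dependent photon clouds appear in \cite{Fr} and time dependent infrared scales in \cite{Ge,FS}. Fluctuations of the kinetic momentum are also the basic quantity in \cite{JL}.

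Section~\ref{sec:NM} contains the classical estimates. In Section~\ref{sec:PF} we compute the Heisenberg derivative of a general modulated energy. The trapping estimate is derived in Section~\ref{sec:trap}, and the main results are proved in Section~\ref{sec:proof}. Appendix~\ref{app} constructs the one-photon energy on which the argument rests.

\bigskip
\noindent{\bf Notations and main results:}
The speed of light is $1$. We write $\omega=|k|$, $\hat k=k/\omega$, $e_x(k)=e^{-ik\cdot x}$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\Ree Z=(Z+Z^*)/2$. Scalar products are antilinear on the left, and $\mathfrak H=L^2(\R^3,\C^3)$.

\subsubsection*{Newton--Maxwell equation:}
The $j$-th particle has mass $m_j>0$ and charge distribution $\varphi_j$, whose Fourier transform is denoted by $\chi_j$. Throughout the paper we assume that
\begin{gather}
\tag{$A_0$} V(x)=\sum_{i<j}V_{ij}(x_i-x_j)+\sum_jU_j(x_j),\qquad |\partial^\beta V_{ij}(x)|+|\partial^\beta U_j(x)|\leq C_\beta\la x\ra^{-1-|\beta|},\\
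\tag{$A_1$} \varphi_j\in\mathscr C_0^\infty(\R^3,\R)\ \text{ is radial and not identically zero}.
\end{gather}
The potentials are real and smooth; smeared Coulomb potentials are allowed. With $(\mathbf e_\nu)$ the standard basis of $\R^3$, let
\[
g_j^\nu(k)=\frac{\chi_j(k)}{\sqrt{2\omega}}\,(\mathbf e_\nu-\hat k^\nu\hat k),\qquad A_j^\nu(x,\alpha)=2\Ree\la g_j^\nu e_x,\alpha\ra,\qquad v\cdot g_j=\sum_\nu v^\nu g_j^\nu .
\]
A classical state is $u=(p,q,\alpha)$ with $p,q\in\R^{3n}$, $\alpha\in\mathfrak H$ and $k\cdot\alpha=0$. The equations of motion are
\begin{equation}\label{NM}
\begin{gathered}
\dot q_j=w_j:=\frac{p_j-A_j(q_j,\alpha)}{m_j},\qquad \dot p_j=\sum_\nu w_j^\nu\nabla A_j^\nu(q_j,\alpha)-\nabla_jV(q),\\
\dot\alpha=-i\omega\alpha+i\sum_jw_j\cdot g_j\,e_{q_j}.
\end{gathered}
\end{equation}
They conserve $\mathcal E=\frac12\sum_jm_jw_j^2+V(q)+\|\omega^{1/2}\alpha\|^2$. We take data in the Banach space $\mathcal Y$ of states with
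\[
\|\alpha\|_Y=\sum_{l=0}^4\|\la k\ra^{2-l}\omega^l\partial_\omega^l\alpha\|<\infty,
\]
where $\partial_\omega$ is the radial derivative. Solutions are global and unique \cite[Theorem 1.3]{AFH}. Under $(A_1)$ the nonlinearity is locally Lipschitz, so $(q,w)$ depends continuously on the data on bounded intervals. By Duhamel's formula, $\|\alpha(t)\|_Y$ is bounded for bounded times and data.

A charge at $x$ moving with constant velocity $|v|<1$ carries the soliton field $\sol_j(v)e_x$, where
\[
\sol_j(v)=\frac{v\cdot g_j}{\omega-k\cdot v}.
\]
This field has finite energy, but in general it is not in $\mathfrak H$. For the capture of the $j$-th particle we use the hypothesis
\begin{equation}\tag{$A_2$}
\begin{gathered}
U_j\text{ attains its infimum at a single point }x_*,\quad U_j(x_*)<0,\quad \nabla^2U_j(x_*)>0,\\
\text{and }\chi_j(k)\neq0\text{ for all }k\in\R^3 .
\end{gathered}
\end{equation}
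The last requirement is the Wiener condition of \cite{KS}.

\begin{defn}[Scattering data]
Velocities $v=(v_1,\dots,v_n)$ are \emph{admissible} if they are pairwise distinct, $|v_j|<1$, and $(A_2)$ holds for the index $j$ with $v_j=0$, if there is one. This index is called \emph{captured}. The set $\mathcal S$ consists of the data in $\mathcal Y$ for which $w(t)$ tends to an admissible $v$ as $t\to+\infty$, with $q_j(t)\to x_*$ if $j$ is captured.
\end{defn}

Terms that refer to the captured index are to be omitted when there is none.

\subsubsection*{Pauli--Fierz Hamiltonian:}
Let $\mathscr H=L^2(\R^{3n}_x)\otimes\Gamma_{\rm s}(\mathfrak H)$, $\hb\in(0,1)$, $\hat p=-i\hb\nabla_x$ and $[\hat a(\xi),\hat a^*(\xi')]=\hb\la\xi,\xi'\ra$. We regard $\hat a=\hat a(k)$ as a vector of $\mathfrak H$ with operator components. Thus $\hat a(\xi)=\la\xi,\hat a\ra$, $\dd\Gamma(b)=\la\hat a,b\hat a\ra$ and $\hat a\psi\in\mathfrak H\otimes\mathscr H$. The Hamiltonian
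\[
H=\sum_j\frac{\pi_j^2}{2m_j}+V(x)+\dd\Gamma(\omega),\qquad \pi_j=\hat p_j-\hat A_j,\qquad \hat A_j^\nu=\hat a(g_j^\nu e_{x_j})+\hat a^*(g_j^\nu e_{x_j}),
\]
is self-adjoint on $D(\hat p^2)\cap D(\dd\Gamma(\omega))$ \cite{Hi}. For convenience $\mathscr H$ includes longitudinal photons. They are decoupled, and the usual model is the restriction to their vacuum. The velocity operators are $\hat w_j=\pi_j/m_j$, and a density matrix evolves by $\varrho(t)=e^{-itH/\hb}\varrho\, e^{itH/\hb}$.

\subsubsection*{Main results:}
We first describe the set $\mathcal S$.

\begin{thm}[Classical scattering]\label{thm:cl}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For data in $\mathcal S$ and $t\geq0$ one has $|\dot w(t)|\leq C\la t\ra^{-2}$, and $|q_j(t)-x_*|\leq C\la t\ra^{-2}$ if $j$ is captured. Moreover $\sup_{t\geq0}\|\la k\ra\omega^{1/2}\alpha(t)\|<\infty$, and there is a field $\beta$ of finite energy such that
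\[
\lim_{t\to\infty}\Big\|\omega^{1/2}\Big(\alpha(t)-\sum_j\sol_j(v_j)e_{q_j(t)}-e^{-it\omega}\beta\Big)\Big\|=0 .
\]
\item $\mathcal S$ is open in $\mathcal Y$.
\item Let $v$ be admissible and let $y\in\R^{3n}$ satisfy, for all $s\geq0$,
\begin{equation}\label{lines}
y_i+sv_i\neq y_j+sv_j\ \ (i\neq j),\qquad y_j+sv_j\neq0\ \text{ if }v_j\neq0,\qquad y_j=0\ \text{ if }v_j=0 .
\end{equation}
For large $L$, the set $\mathcal S$ contains the datum with $q_j(0)=Ly_j$ (or $x_*$ if $j$ is captured), $w(0)=v$ and $\alpha(0)=(1-e^{-L^2\omega^2})\sum_j\sol_j(v_j)e_{q_j(0)}$.
\item Let $n=1$ and assume $(A_2)$. If $x_*$ is the only critical point of $U_1$ and $U_1(x_*)\geq-m_1/2$, then $\mathcal S$ contains all data in $\mathcal Y$ with $\mathcal E<0$.
\end{enumerate}
\end{thm}

Fix $u_0=(p_0,q_0,\alpha_0)\in\mathcal S$. The initial distance of a quantum state from $u_0$ is measured by
\[
\Delta_{\rm in}=|\hat p-p_0|^2+|x-q_0|^2+\la\hat a-\alpha_0,(1+\omega)(\hat a-\alpha_0)\ra\ \geq\ 3n\hb .
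\]
The lower bound is attained by the coherent state $\mathcal C_\hb(u_0)$ centered at $u_0$. Wave packets spread, and each charge takes its soliton along. At time $t$ we therefore use
\begin{gather*}
\hat c_\infty(t)=\hat a-\alpha(t)-\sum_j\sol_j(v_j)\big(e_{x_j}-e_{q_j(t)}\big),\\
\Delta(t)=|\hat w-w(t)|^2+\frac{|x-q(t)|^2}{\la t\ra^2}+\la\hat c_\infty(t),\omega\,\hat c_\infty(t)\ra+\sum_{j\text{ captured}}\min\big(|x_j-q_j(t)|^2,1\big).
\end{gather*}

\begin{thm}[Classical limit for all times]\label{thm:main}
For each $u_0\in\mathcal S$ there are $c,C>0$ such that, for all $\hb\in(0,1)$, all density matrices $\varrho$ and all $t\geq0$,
\[
c\,\hb\ \leq\ \Tr[\varrho(t)\Delta(t)]\ \leq\ C\,\Tr[\varrho\,\Delta_{\rm in}] .
\]
\end{thm}

\begin{cor}[Classical limit of scattering]\label{cor:main}
Let $u_0\in\mathcal S$, let $\Tr[\varrho_\hb\Delta_{\rm in}]=O(\hb)$, and let $\hat a_{\rm rad}=\hat a-\sum_j\sol_j(v_j)e_{x_j}$.
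\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The outgoing velocities and radiation are classical:
\[
\limsup_{t\to\infty}\Tr\Big[\varrho_\hb(t)\Big(|\hat w-v|^2+\Big|\frac xt-v\Big|^2+\big\la\hat a_{\rm rad}-e^{-it\omega}\beta,\ \omega(\hat a_{\rm rad}-e^{-it\omega}\beta)\big\ra\Big)\Big]=O(\hb).
\]
\item Uniformly over Borel sets $B\subset\R^3$ of wave vectors,
\[
\limsup_{t\to\infty}\Big|\Tr\big[\varrho_\hb(t)\la\hat a_{\rm rad},1_B\,\omega\,\hat a_{\rm rad}\ra\big]-\int_B\omega|\beta|^2\,\dd k\Big|=O(\hb^{1/2}).
\]
\item Let instead $\varrho_\hb=\int\mathcal C_\hb(u_0)\,\dd\mu_0(u_0)$, with $\mu_0$ any Borel probability measure on $\mathcal S$. Let $\eta\in\R^{3n}$ and $\xi_t=e^{-it\omega}\xi$ with $\xi,\omega^{-1/2}\xi\in\mathfrak H$. Then
\[
\lim_{\hb\to0}\ \sup_{t\geq0}\Big|\Tr\big[\varrho_\hb(t)\,e^{i\eta\cdot x/\la t\ra}e^{i(\hat a(\xi_t)+\hat a^*(\xi_t))}\big]-\int e^{i\eta\cdot q(t)/\la t\ra+2i\Ree\la\xi_t,\alpha(t)\ra}\,\dd\mu_0\Big|=0 .
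\]
\end{enumerate}
\end{cor}

\begin{remark}\leavevmode
\begin{enumerate}
\item By time reversal the same statements hold for $t\leq0$. If \eqref{lines} holds for all real $s$, one obtains an open set of complete collisions for which the estimate is uniform in $t\in\R$. The incoming and outgoing quantum observables are then related by the classical scattering map, up to $O(\hb^{1/2})$.
\item By Newton's theorem, $U_1=-\varphi_1*\varphi_{\rm nuc}*(4\pi|x|)^{-1}$ has a single critical point, a nondegenerate minimum, if the densities are radial and nonnegative and $(\varphi_1*\varphi_{\rm nuc})(0)>0$. Under the conditions of Theorem~\ref{thm:cl}(iv), the quantum electron thus follows the whole classical collapse of the atom.
\item Our charge distributions are more regular than those of \cite{AFH}, and the convergence concerns states concentrated in mean square and their mixtures. Moving bound clusters are not treated. We do not claim that the limits $t\to\infty$ exist at fixed $\hb$.
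\end{enumerate}
\end{remark}

\section{Newton--Maxwell equation}\label{sec:NM}

Since $g_j^\nu$ is real and even, $\Imm\la g_i^\mu e_x,g_j^\nu e_{x'}\ra=0$. Hence \eqref{NM} gives the Lorentz force law
\begin{equation}\label{lorentz}
\begin{gathered}
m_j\dot w_j=\LL_j(q_j,w_j;\alpha)-\nabla_jV(q),\\
\LL_j^\nu(x,v;\alpha)=2\Ree\la\lambda_j^\nu(v)e_x,\alpha\ra,\qquad \lambda_j^\nu(v)=-i\big((\omega-k\cdot v)g_j^\nu+k^\nu\,v\cdot g_j\big).
\end{gathered}
\end{equation}
Note that $\LL_j(x,v;e_{x'}\alpha)=\LL_j(x-x',v;\alpha)$. For bounded $v$, the force and its $x$-derivatives are bounded by $C\|\omega^{1/2}\alpha\|$. For $|v|<1$ we set $h_j^\nu(v)=g_j^\nu+k^\nu\sol_j(v)$, so that
\begin{equation}\label{ident}
\nabla\sol_j(v)=\frac{h_j(v)}{\omega-k\cdot v},\qquad \lambda_j(v)=-i(\omega-k\cdot v)h_j(v),\qquad \LL_j(0,v;\sol_j(v))=0 .
\end{equation}
For $\eta\in\R^3$, the vector $\eta\cdot h_j(v)$ is $\chi_j/\sqrt{2\omega}$ times the projection of $\eta+v\,(\hat k\cdot\eta)/(1-\hat k\cdot v)$ onto $k^\perp$. This projection vanishes only if $\eta$ is parallel to $\hat k-v$. Therefore
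\begin{equation}\label{nondeg}
\text{if }\eta\neq0,\text{ then }\eta\cdot h_j(v)/\chi_j\text{ vanishes for at most two directions }\hat k .
\end{equation}
If $|w_j|\leq\bar v<1$ on $[t_0,t]$, an integration by parts in Duhamel's formula yields
\begin{equation}\label{rep}
\alpha(t)=\sum_j\sol_j(w_j(t))e_{q_j(t)}+e^{-i(t-t_0)\omega}\xi_{t_0}-\sum_j\int_{t_0}^te^{-i(t-s)\omega}e_{q_j(s)}\,\dot w_j(s)\cdot\nabla\sol_j(w_j(s))\,\dd s,
\end{equation}
where $\xi_{t_0}=\alpha(t_0)-\sum_j\sol_j(w_j(t_0))e_{q_j(t_0)}$.

\subsection{Decay estimates}

\begin{lemma}\label{lem:force}
There is $r_0$ such that the following holds for $|v|,|v'|\leq\bar v<1$, $\tau\geq0$ and $l\in\{0,1\}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $\xi$ be $\sol_i(v')$ or $\partial_\nu\sol_i(v')$, and let $\ell=1+\tau+|x|$. Then $\LL_j(x,v;e^{-i\tau\omega}\xi)=0$ for $\tau>|x|+r_0$, and
\[
|\nabla_x^l\LL_j(x,v;e^{-i\tau\omega}\xi)|\lesssim \ell^{-1}1_{|\tau-|x||\leq r_0}+\ell^{-2-l}.
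\]
\item If $\tau\geq|x|$, then $|\nabla_x^l\LL_j(x,v;e^{-i\tau\omega}\alpha)|\lesssim\|\alpha\|_Y\la\tau-|x|\ra^{-2-l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As a function of the radius $r$, $\chi_j$ is the Fourier transform of an even function in $\mathscr C_0^\infty(\R)$. So $\Xi(s)=\int_\R\chi_i\chi_j\cos(rs)\,\dd r$ is smooth and supported in some $[-r_0,r_0]$. In polar coordinates, with $M$ smooth,
\begin{equation}\label{polar}
\LL_j=2\int_{S^2}M(\theta)\int_0^\infty r\chi_i\chi_j\sin\big(r(\tau-\theta\cdot x)\big)\,\dd r\,\dd\theta=-\int_{S^2}M(\theta)\,\Xi'(\tau-\theta\cdot x)\,\dd\theta .
\end{equation}
This gives the support property, and the bound for $|x|\leq1$. For $|x|\geq1$, integrate first over the circles $\theta\cdot x=s|x|$. The average of a smooth function over these circles is $\mathscr C^2$ in $s\in[-1,1]$, uniformly in $x/|x|$, as its expansion in spherical harmonics shows. Now integrate by parts $l+1$ times in $s$. The boundary terms are $O(|x|^{-1})$ and vanish unless $|\tau-|x||\leq r_0$. The remainder is $O(|x|^{-2-l})$. On the support, $\ell\lesssim|x|$.

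(ii) Decompose the radial integral dyadically and integrate by parts four times. The shell $\omega\sim r$ contributes at most $C\|\alpha\|_Y\,r^{2+l}\la r\ra^{-4}\min(1,(r(\tau-|x|))^{-4})$. Summing over the shells gives the claim.
\end{proof}

Let $v$ be admissible. The linearized self-force has the compactly supported kernel
\[
\Gamma_j^{\mu\nu}(\tau)=\LL_j^\mu\big(\tau v_j,v_j;e^{-i\tau\omega}\partial_\nu\sol_j(v_j)\big)=2\int h_j^\mu(v_j)\cdot h_j^\nu(v_j)\,\sin\big(\tau(\omega-k\cdot v_j)\big)\,\dd k .
\]
We write $*$ for convolution on $[0,\infty)$.

\begin{lemma}\label{lem:lin}
Let $L\geq1$ and $|F(t)|\leq D(L+t)^{-2}$ on $[0,t_1]$. If $v_j\neq0$ and $m_j\eta+\Gamma_j*\eta=F$, then $|\eta|\lesssim D(L+t)^{-2}$. If $v_j=0$ and $m_j\ddot\eta+\Gamma_j*\ddot\eta+\nabla^2U_j(x_*)\eta=F$, then
\[
|\eta|+|\dot\eta|+|\ddot\eta|\lesssim\big(D+L^2|\eta(0)|+L^2|\dot\eta(0)|\big)(L+t)^{-2}.
\]
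The constants do not depend on $L$ or $t_1$.
\end{lemma}

\begin{proof}
The Laplace transform of $\Gamma_j$ is entire. For $\Ree\zeta>0$ it equals
\[
\widehat\Gamma_j(\zeta)=\int_0^\infty\frac{2s\,\mathcal N(s)}{\zeta^2+s^2}\,\dd s,\qquad \mathcal N^{\mu\nu}(s)=\int h_j^\mu\cdot h_j^\nu\ \delta(\omega-k\cdot v_j-s)\,\dd k .
\]
For $s>0$, the function $\theta\mapsto\chi_j(s/(1-\theta\cdot v_j))$ is nonzero almost everywhere. This follows from analyticity if $v_j\neq0$, and from $(A_2)$ otherwise. By \eqref{nondeg}, $\mathcal N(s)>0$.

Consider the matrix $m_j+\widehat\Gamma_j(\zeta)$, to which we add $\zeta^{-2}\nabla^2U_j(x_*)$ if $v_j=0$. It is positive definite for $\zeta>0$. Its imaginary part is definite at the other points of $\Ree\zeta>0$, and equals $\mp\pi\mathcal N(s)$ at $\zeta=\pm is$. So it is invertible for $\Ree\zeta\geq0$, $\zeta\neq0$. Also $\widehat\Gamma_j(0)\geq0$.

If $v_j=0$, take $(\partial_t+1)^2\eta$ as the unknown. The initial values then contribute exponentially decaying terms, and the symbol becomes $(\zeta^2(m_j+\widehat\Gamma_j)+\nabla^2U_j(x_*))/(\zeta+1)^2$. In both cases we have a Volterra equation whose kernel decays exponentially. Its symbol is invertible on $\Ree\zeta\geq0$ and tends to $m_j$ at infinity, so it is invertible on $\Ree\zeta\geq-c$ for some $c>0$. By the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, the resolvent kernel is integrable against $e^{c\tau}$. We conclude with $L+t\leq(L+s)(1+t-s)$.
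\end{proof}

Let $N_*=|q_j-x_*|+|w_j|$ for the captured index $j$, and $N=|\dot w|+N_*$.

\begin{lemma}\label{lem:apriori}
Let $v$ be admissible and assume \eqref{lines}. There are $\varepsilon,L_0,C>0$ with the following property. Suppose that $L\geq L_0$ and that a solution satisfies, on $[0,t_1]$,
\begin{equation}\label{boot}
|w(t)-v|\leq\varepsilon,\qquad|q(t)-Ly-tv|\leq\varepsilon(L+t),\qquad N_*(t)\leq\varepsilon,
\end{equation}
and $|\LL_j(q_j,w_j;e^{-it\omega}\xi_0)|\leq D(L+t)^{-2}$ for all $j$. Then, on $[0,t_1]$,
\[
N(t)\leq C\big(1+D+L^2N_*(0)\big)(L+t)^{-2}.
\]
\end{lemma}

\begin{proof}
For small $\varepsilon$ we have $|w_j|\leq\bar v<1$ and $|q_i-q_j|\gtrsim L+t$ for $i\neq j$. Also $|q_j|\gtrsim L+t$ unless $j$ is captured. Let $Z=\sup_{[0,t_1]}(L+t)^2N$, and insert \eqref{rep} into \eqref{lorentz}.

The solitons of the other particles contribute $O((L+t)^{-2})$. So do the potentials, except for the captured index, where $\nabla U_j(q_j)=\nabla^2U_j(x_*)(q_j-x_*)+O(\varepsilon N)$. The $j$-th integral in \eqref{rep} contributes $-\Gamma_j*\dot w_j+O(\varepsilon Z(L+t)^{-2})$. Indeed, its kernel vanishes for $t-s>r_0/(1-\bar v)$ and differs from $\Gamma_j(t-s)$ by $O(\varepsilon)$.

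To the $i$-th integral, $i\neq j$, we apply Lemma~\ref{lem:force}(i), where $\ell\geq|q_j(t)-q_i(t)|\gtrsim L+t$. The term $\ell^{-2}$ gives $O(ZL^{-1}(L+t)^{-2})$. The function $s\mapsto t-s-|q_j(t)-q_i(s)|$ has slope at most $\bar v-1$, so the other term is supported in an interval of bounded length. There $t-s\leq\bar v(t-s)+C(L+s)$, and hence $L+s\gtrsim L+t$. This term gives $O(Z(L+t)^{-3})$.

Lemma~\ref{lem:lin} now yields $Z\lesssim1+D+L^2N_*(0)+(\varepsilon+L^{-1})Z$.
\end{proof}

These lemmas imply Theorem~\ref{thm:cl}; the deduction is in Section~\ref{sec:proof}. Until then we fix $u_0\in\mathcal S$ and use Theorem~\ref{thm:cl}(i). Constants may depend on $u_0$, but not on $t$ or $\hb$ unless we say so.

\subsection{Photon clouds}\label{sec:cloud}

We attach to each charge the field that it has generated in its recent past. Choose $\bar v<1$ and $T_0$ such that $|w_j(t)|\leq\bar v$ and $|q_j(t)|\leq\bar vt$ for $t\geq T_0$. Let $\delta>0$ be small in terms of $v$ and $\bar v$, with $\bar v+12\delta<1$. Let $\vartheta$ be smooth, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. For $t\geq T$, with $T\geq T_0/\delta$ large, define
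\begin{equation}\label{cloud}
\sigma_j(t)=i\int_0^t\vartheta(s/t)\,E_j(t,s)\,w_j(s)\cdot g_j\,\dd s,\qquad E_j(t,s)=e^{-i(t-s)\omega}e_{q_j(s)-q_j(t)}.
\end{equation}
Unlike the soliton, $\sigma_j(t)$ belongs to $\mathfrak H$. For $x\in\R^{3n}$ we put $z=x-q(t)$ and
\begin{equation}\label{defs}
\begin{aligned}
\tilde\alpha(t,x)&=\alpha(t)+\sum_j\sigma_j(e_{x_j}-e_{q_j}),&\qquad \tilde h_j&=g_j+k\sigma_j,\\
\rr(t,x)&=-\sum_j\rho_j(e_{x_j}-e_{q_j}),&\rho_j&=\dot\sigma_j+i(\omega-k\cdot w_j)\sigma_j-iw_j\cdot g_j,\\
\FF_j(t,x)&=\LL_j(x_j,w_j;\tilde\alpha)-\nabla_jV(x)-m_j\dot w_j .&&
\end{aligned}
\end{equation}
By \eqref{lorentz}, $\FF_j$ vanishes at $z=0$. For the captured index let $G_*(z)=U_j(x_*+z_j)-U_j(x_*)$. By $(A_2)$, this is comparable to $\min(|z_j|^2,1)$.

\begin{lemma}\label{lem:cloud}
For $l\in\{\frac12,1,\frac32\}$,
\[
\|\la k\ra\omega^l(\sigma_j-\sol_j(w_j))\|\lesssim t^{-l},\qquad\|\omega^l\rho_j\|\lesssim t^{-1-l}.
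\]
\end{lemma}

\begin{proof}
We have $\partial_sE_j=i(\omega-k\cdot w_j(s))E_j$. Integration by parts gives $\sigma_j-\sol_j(w_j)=-I[\vartheta]$ and $\rho_j=t^{-1}I[s\vartheta'(s)]$, where
\[
I[\tilde\vartheta]=\int_0^tE_j(t,s)\,\partial_s\big[\tilde\vartheta(s/t)\,\sol_j(w_j(s))\big]\,\dd s .
\]
For fixed $\hat k$, change variables to $s-\hat k\cdot q_j(s)$ and apply Plancherel's theorem in $\omega$. This gives
\[
\Big\|\omega^{-1}\int_{\delta t}^tE_j(t,s)F(s,\hat k)\,\dd s\Big\|\lesssim\sup_\theta\|F(\cdot,\theta)\|_{L^2(\delta t,t)}.
\]
Now $\sol_j(w)$ is $\chi_j\omega^{-3/2}$ times a smooth function of $(\hat k,w)$. For $l=\frac12$ we can thus take $F=O(t^{-1})$. For $l=\frac32$, the term with $\dot w_j$ has $F=O(t^{-2})$. In the term with $\tilde\vartheta'$ we integrate by parts once more. This produces no boundary term, costs a factor $\omega^{-1}$, and again gives $F=O(t^{-2})$. The case $l=1$ follows by Cauchy--Schwarz.
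\end{proof}

\begin{lemma}\label{lem:tidal}
We have $|\FF_j|\lesssim1$ for all $x$. For $|z|\leq4\delta t$,
\[
|\FF_j+\nabla_jG_*|\lesssim t^{-3}|z|+t^{-2}G_*^{1/2}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\|\omega^{1/2}\tilde\alpha\|\lesssim1$. For the captured index,
\[
|\nabla U_j(q_j+z_j)-\nabla U_j(q_j)-\nabla U_j(x_*+z_j)|\lesssim|q_j-x_*|\min(|z_j|,1)\lesssim t^{-2}G_*^{1/2}.
\]
On the ball $|z|\leq4\delta t$ the Hessians of the other potentials are $O(t^{-3})$. It remains to show that the $x$-gradient of $\LL_j(x_j,w_j;\tilde\alpha)$ is $O(t^{-3})$ on this ball. By \eqref{rep},
\[
\tilde\alpha=\sum_i\sigma_ie_{x_i}+e^{-i(t-T_0)\omega}\xi_{T_0}-\sum_i\int_{T_0}^{2\delta t}e^{-i(t-s)\omega}e_{q_i(s)}\,\partial_s\big[(1-\vartheta(s/t))\sol_i(w_i(s))\big]\,\dd s .
\]
By the support property in Lemma~\ref{lem:force}(i), the integrals and the solitons in $\xi_{T_0}$ exert no force at $x_j$. The term $\alpha(T_0)$ contributes $O(t^{-3})$ by Lemma~\ref{lem:force}(ii). The force due to $\sigma_je_{x_j}$ does not depend on $x$.

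For $i\neq j$ write $\sigma_i=\sol_i(w_i)-I[\vartheta]$ and use Lemma~\ref{lem:force}(i), where $\ell\geq|x_j-x_i|\gtrsim t$. The soliton contributes $O(t^{-3})$. In the integral, the spatial argument is $q_j(t)+z_j-z_i-q_i(s)$. Hence the times $s\leq2\delta t$ contribute nothing. For the other times $\vartheta=1$ and $|\dot w_i(s)|\lesssim t^{-2}$. As in Lemma~\ref{lem:apriori}, the light cone term is supported in an interval of bounded length. So these times contribute $O(t^{-2}(t^{-1}+t\cdot t^{-3}))$.
\end{proof}

\section{Pauli--Fierz Hamiltonian and modulated energies}\label{sec:PF}

In this section $\sigma_j$ is either zero or the cloud \eqref{cloud}, and we use the definitions \eqref{defs}. The fluctuation operators are
\[
d_j=\hat w_j-w_j(t),\qquad\hat c=\hat a-\tilde\alpha(t,x),\qquad\hat\phi(\xi)=\la\xi,\hat c\ra+\la\hat c,\xi\ra,
\]
where $\xi$ may depend on $x$. For any positive function $\Omega(k)$, the commutation relations give, pointwise in $x$,
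\begin{equation}\label{phi}
\|\hat\phi(\xi)\psi(x)\|\leq2\|\Omega^{-1/2}\xi\|\,\|\Omega^{1/2}\hat c\,\psi(x)\|+\hb^{1/2}\|\xi\|\,\|\psi(x)\| .
\end{equation}
A \emph{modulated energy} is an operator
\begin{equation}\label{K}
K(t)=\sum_j\frac{\gamma_jm_j}2\,d_j^2+\la\hat c,b(t)\hat c\ra+G(t,z).
\end{equation}
Here $\gamma_j>0$, and $G$ is $|z|^2$ or $t^{-12/5}|z|^2+G_*(z)$. The operator $b(t)$ is self-adjoint on $D(\omega)$, and $b(t)(1+\omega)^{-1}$ is $\mathscr C^1$ in norm. For each $t$, the operators $b$ and $b^2$ are comparable to $1+\omega$ and $(1+\omega)^2$ respectively.

\begin{lemma}\label{lem:dom}
$K(t)$ is nonnegative and self-adjoint on $\mathscr D=D(\hat p^2+x^2+\dd\Gamma(1+\omega))$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $t$ and $\hb$. By the Kato--Rellich theorem, it suffices to treat the case $s=1$ of
\[
K_s=T_s+\Lambda,\qquad T_s=\sum_jc_j\pi_{j,s}^2,\qquad \pi_{j,s}=\hat p_j-s\hat A_j,\qquad\Lambda=\dd\Gamma(b)+c_0x^2+1,
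\]
with positive constants $c_j$. On each photon sector $(\sum b_i)^2=\sum b_i^2+\sum_{i\neq l}b_ib_l$. Hence $\dd\Gamma(b)$ and $\dd\Gamma(1+\omega)$ have the same domain, and $K_0:\mathscr D\to\mathscr H$ is bijective. For $\psi\in\mathscr D$,
\[
\|K_s\psi\|^2=\|T_s\psi\|^2+\|\Lambda\psi\|^2+2\sum_jc_j\Big(\|\Lambda^{1/2}\pi_{j,s}\psi\|^2+\Ree\la\pi_{j,s}\psi,[\pi_{j,s},\Lambda]\psi\ra\Big).
\]
The commutator is linear in $x,\hat a,\hat a^*$, so the last term is $O(\la\psi,K_s\psi\ra)$. Since $\hat p_j^2=\pi_{j,s}^2+2s\hat A_j\cdot\pi_{j,s}+s^2\hat A_j^2$, we obtain $\|K_0\psi\|\lesssim\|K_s\psi\|$ uniformly in $s\in[0,1]$. By the method of continuity, $K_1:\mathscr D\to\mathscr H$ is bijective, and hence self-adjoint.
\end{proof}

Let $\DD=\partial_t+\frac i\hb[H,\cdot]$. Commutators are understood as forms on $\mathscr D$. The operator $K(t):\mathscr D\to\mathscr H$ is $\mathscr C^1$ in $t$, and $\mathscr D\subset D(H)$. For $R=(K(t)-\zeta)^{-1}$ and $\psi_t=e^{-itH/\hb}\psi$ it follows that
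\begin{equation}\label{res}
\frac{\dd}{\dd t}\la\psi_t,R\psi_t\ra=-\la R^*\psi_t,(\DD K)R\psi_t\ra,
\end{equation}
first for $\psi\in D(H)$, and then for all $\psi$.

\subsection{Commutator identity}

The next identity is exact. It contains no ordering term of order $\hb$.

\begin{prop}\label{prop:DK}
Let $\mathfrak e_j^\nu=ib\,\tilde h_j^\nu e_{x_j}+\gamma_j\lambda_j^\nu(w_j)e_{x_j}$. Then
\begin{equation}\label{DK}
\DD K=\la\hat c,(\dot b+i[\omega,b])\hat c\ra+(\partial_tG)(t,z)+\hat\phi(b\,\rr)+\sum_j\Ree\Big[d_j\cdot\big(\hat\phi(\mathfrak e_j)+\gamma_j\FF_j+\nabla_jG\big)\Big].
\end{equation}
If $\mm$ is symmetric on $D(\omega)$ and $[b,\mm]$ is form bounded by $1+\omega$, then
\begin{equation}\label{KQ}
\frac i\hb\big[K,\la\hat c,\mm\hat c\ra\big]=\la\hat c,i[b,\mm]\hat c\ra+\sum_j\gamma_j\Ree\big[d_j\cdot\hat\phi(i\mm\,\tilde h_je_{x_j})\big].
\end{equation}
\end{prop}

\begin{proof}
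Both sides are continuous forms on $\mathscr D$. We may therefore compute on vectors with finitely many photons that are smooth and compactly supported in all variables. We have
\[
[\pi_i^\mu,\pi_j^\nu]=0\quad(i\neq j),\qquad[\pi_j^\nu,\hat c]=\hb\,\tilde h_j^\nu e_{x_j}.
\]
Write $H=\frac12\sum_jm_jd_j^2+H'$, where $H'=\sum_j(w_j\cdot\pi_j-\frac12m_jw_j^2)+V+\dd\Gamma(\omega)$. The operators $d_j^2$ commute with each other. From $[\pi_j^\mu,\pi_j^\nu]=i\hb(\partial_\mu\hat A_j^\nu-\partial_\nu\hat A_j^\mu)$ we get
\[
m_j\Big(\partial_td_j+\frac i\hb[H',d_j]\Big)=\hat\phi(\lambda_j(w_j)e_{x_j})+\FF_j .
\]
Hence $\DD(\frac12m_jd_j^2)=\Ree[d_j\cdot(\hat\phi(\lambda_j(w_j)e_{x_j})+\FF_j)]$. Next, $\DD G=\partial_tG+\sum_j\Ree[d_j\cdot\nabla_jG]$.

The field equation gives
\begin{equation}\label{dalpha}
\partial_t\tilde\alpha=-i\omega\tilde\alpha+i\sum_jw_j\cdot\tilde h_je_{x_j}-\rr .
\end{equation}
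With $\{\cdot,\cdot\}$ the anticommutator, it follows that
\[
\DD\hat c=-i\omega\hat c+\rr+\frac i2\sum_{j,\nu}\{d_j^\nu,\tilde h_j^\nu e_{x_j}\}.
\]
We insert this into $\DD\la\hat c,b\hat c\ra=\la\hat c,\dot b\hat c\ra+2\Ree\la\hat c,b\,\DD\hat c\ra$. For $\xi=ib\,\tilde h_j^\nu e_{x_j}$,
\[
\la\hat c,\{d_j^\nu,\xi\}\ra-\{d_j^\nu,\la\hat c,\xi\ra\}=\frac{i\hb}{m_j}\la\tilde h_j^\nu e_{x_j},b\,\tilde h_j^\nu e_{x_j}\ra .
\]
The right side is purely imaginary, so $\Ree\la\hat c,\{d_j^\nu,\xi\}\ra=\Ree[d_j^\nu\hat\phi(\xi)]$. This proves \eqref{DK}. The same computation proves \eqref{KQ}, starting from $\frac i\hb[K,\hat c]=-ib\hat c+\frac i2\sum\gamma_j\{d_j^\nu,\tilde h_j^\nu e_{x_j}\}$.
\end{proof}

\subsection{Uniform estimates on bounded intervals}

Let $\psi$ be a unit vector with $\Delta_\psi:=\la\psi,\Delta_{\rm in}\psi\ra<\infty$. Recall that $\hb\leq\Delta_\psi$. Denote by $K^0$ the operator \eqref{K} with $\sigma_j=0$, $\gamma_j=1$, $b=1+\omega$ and $G=|z|^2$. Let $H_1=H+\|V\|_\infty+1$. The first part of the next lemma is a variant of the estimate of \cite{JL}.

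\begin{lemma}\label{lem:finite}
For every $T$ we have $\la\psi_t,K^0(t)\psi_t\ra\leq C_T\Delta_\psi$ on $[0,T]$. Moreover, for all $t$,
\begin{equation}\label{energy}
\|H_1^{-1/2}(H-\mathcal E)\psi_t\|^2\lesssim\Delta_\psi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi}, $K^0(0)\lesssim\Delta_{\rm in}$. For $K^0$ we have $\|\mathfrak e_j\|\lesssim1$ and $|\FF_j|+\|b\,\rr\|\lesssim|z|$. So \eqref{DK} gives $\DD K^0\lesssim K^0+\hb$. By \eqref{res}, the same inequality holds for $K^0(1+\epsilon K^0)^{-1}$, uniformly in $\epsilon>0$. Apply Gr\"onwall's lemma and let $\epsilon\to0$.

The left side of \eqref{energy} does not depend on $t$. At $t=0$,
\[
H-\mathcal E=\sum_j\frac{m_j}2(\hat w_j+w_j)\cdot d_j+V(x)-V(q_0)+\la\hat a,\omega\hat c\ra+\la\hat c,\omega\alpha_0\ra .
\]
The operators $\hat w_jH_1^{-1/2}$ and $\omega^{1/2}\hat aH_1^{-1/2}$ are uniformly bounded, and $\|\la\hat c,\omega\alpha_0\ra\psi\|^2\lesssim\|\hat c\psi\|^2+\hb$. This gives \eqref{energy}.
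\end{proof}

\section{Derivation of the trapping estimate}\label{sec:trap}

From now on $\sigma_j$ is the cloud \eqref{cloud}, and
\[
\gamma_j=(1-v_j^2)^{-1/2},\qquad\varkappa=t^{-4/5},\qquad\Omega=\omega+\varkappa,\qquad\|\xi\|_*=\|(1+\Omega^{-1/2})\xi\| .
\]
The following proposition is proved in Appendix~\ref{app}. By (iii), $b$ is the photon energy in the rest frame of the $j$-th charge when the photon is near that charge. By (ii), it decreases under the free evolution, up to an integrable error.

\begin{prop}\label{prop:b}
There are $\delta_0>0$ and, for large $t$, an operator $b(t)$ as in Section~\ref{sec:PF} and a symmetric operator $\mm(t)$ on $D(\omega)$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Omega\lesssim b\lesssim\Omega$, \ $\pm\dot b\lesssim\Omega$, \ $0\leq\mm\lesssim t^{-1}\Omega$, \ and $\|b\xi\|+\|\mm\xi\|\lesssim\|\Omega\xi\|$;
\item $\pm(\dot b+i[\omega,b]+\mm)\lesssim t^{-6/5}\Omega$ \ and \ $\pm i[b,\mm]\lesssim t^{-2}\Omega$;
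\item if $|x_j-tv_j|\leq\delta_0t$ and $\xi=h_j^\nu(w_j(t))e_{x_j}$, then
\[
\big\|\big(b-\gamma_j(\omega-k\cdot w_j(t))\big)\xi\big\|_*+\|\mm\xi\|_*\lesssim t^{-6/5}.
\]
\end{enumerate}
\end{prop}

We take $\delta\leq\delta_0/5$ and $t\geq T$ with $T$ large. Let $K$ be given by \eqref{K} with this $b$ and with $G=t^{-12/5}|z|^2+G_*$. Put $y=z/t$ and
\[
Q=\la\hat c,\mm\hat c\ra+\tfrac{12}5t^{-17/5}|z|^2,\qquad\|\psi\|_\lambda=\|(K+\lambda)^{1/2}\psi\| .
\]
Then $0\leq Q\lesssim K/t$, and $Q$ commutes with functions of $x$. Fix a smooth function $J_\infty(y)$ that equals $0$ for $|y|\leq3\delta$ and $1$ for $|y|\geq4\delta$.

\subsection{Almost monotonicity}

\begin{lemma}\label{lem:err}
Each of the forms $\mathcal R=\DD K+Q$ and $\mathcal R=\frac i\hb[K,Q]$ satisfies
\begin{equation}\label{err}
|\la\psi',\mathcal R\psi\ra|\lesssim t^{-6/5}\|\psi'\|_\hb\|\psi\|_\hb+\|\psi'\|_1\|J_\infty\psi\|_1 .
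\end{equation}
Moreover, $\pm\frac i\hb[H,K]\lesssim K+1$.
\end{lemma}

\begin{proof}
We use \eqref{DK}, \eqref{KQ} and $\frac i\hb[K,|z|^2]=2\sum_j\gamma_j\Ree[d_j\cdot z_j]$. The terms quadratic in $\hat c$ are controlled by Proposition~\ref{prop:b}(ii). The term $\partial_tG$ cancels against $Q$. The terms $d_j\cdot z_j$ have coefficients $O(t^{-12/5})$, and $t^{-12/5}|z|\leq t^{-6/5}G^{1/2}$. By Lemma~\ref{lem:cloud},
\[
\|\Omega^{1/2}\rr\|\lesssim(t^{-5/2}+\varkappa^{1/2}t^{-2})|z|\lesssim t^{-6/5}G^{1/2},
\]
which controls the form $\hat\phi(b\,\rr)$. All these terms are bounded by the first term in \eqref{err}.

The remaining terms are
\[
\Ree\big[d_j\cdot(\hat\phi(\mathfrak e_j)+\gamma_j\FF_j+\nabla_jG_*)\big]\qquad\text{and}\qquad\gamma_j\Ree\big[d_j\cdot\hat\phi(i\mm\,\tilde h_je_{x_j})\big].
\]
Proposition~\ref{prop:b}(i) gives $\|b\xi\|_*+\|\mm\xi\|_*\lesssim\|\la k\ra\Omega^{1/2}\xi\|$. Since $\tilde h_j-h_j(w_j)=k(\sigma_j-\sol_j(w_j))$, Lemma~\ref{lem:cloud} gives
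\[
\|\la k\ra\Omega^{1/2}(\tilde h_j-h_j(w_j))\|\lesssim t^{-3/2}+\varkappa^{1/2}t^{-1}\lesssim t^{-7/5}.
\]
Combine this with \eqref{ident}, Proposition~\ref{prop:b}(iii) and Lemma~\ref{lem:tidal}, and recall that $\gamma_j=1$ if $j$ is captured. For $|y|\leq4\delta$ we obtain
\[
\|\mathfrak e_j\|_*+\|\mm\,\tilde h_je_{x_j}\|_*\lesssim t^{-6/5},\qquad|\gamma_j\FF_j+\nabla_jG_*|\lesssim t^{-6/5}G^{1/2}.
\]
For $|y|>4\delta$ these quantities are bounded, and $\psi=J_\infty\psi$ there. Split the $x$-integral into the two regions and use \eqref{phi}. This proves \eqref{err}.

In particular $\pm\DD K\lesssim K+1$. Finally,
\[
\partial_tK=-\sum_j\gamma_jm_j\dot w_j\cdot d_j+\la\hat c,\dot b\hat c\ra-\hat\phi(b\,\partial_t\tilde\alpha)+\partial_tG-w\cdot\nabla G .
\]
By \eqref{dalpha}, Theorem~\ref{thm:cl}(i) and Lemma~\ref{lem:cloud}, $\|\Omega^{1/2}\partial_t\tilde\alpha\|\lesssim1+G^{1/2}$. Hence $\pm\partial_tK\lesssim K+1$, which gives the last claim.
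\end{proof}

\subsection{The trapping observable}

The last term of \eqref{err} does not decay, because a charge far from its classical position may collide with another one. We now show that this region is reached with small probability.

Choose a radial function $J(y)$ with $J=1$ for $|y|\leq\delta$, $J=0$ for $|y|\geq2\delta$, and $\nabla J=-\iota^2\,y/|y|$ for some smooth $\iota$. Let $C_1$ satisfy $|d|^2\leq C_1K$, and fix $\varepsilon>0$ with $2\varepsilon C_1\leq\delta^2$. Set
\[
f(\lambda)=e^{-\lambda/(\varepsilon-\lambda)}\ \text{ on }[0,\varepsilon),\qquad f=0\ \text{ on }[\varepsilon,\infty),\qquad f_1=\sqrt f,\qquad f_2=\sqrt{-f'} .
\]
These functions extend to $\mathscr C_0^\infty(\R)$, and $1-f^2\gtrsim\min(\lambda,1)$. We write $f$ for $f(K(t))$, and similarly for other functions of $K$. Define
\[
\Theta(t)=f\,J(y)\,f .
\]

\begin{prop}[Trapping]\label{prop:trap}
For $t\geq T$ we have $\DD\Theta\geq-Ct^{-6/5}(1-\Theta+\hb)$.
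\end{prop}

\begin{proof}
We use the Helffer--Sj\"ostrand formula \cite{DG}. For $F\in\mathscr C_0^\infty(\R)$ it reads $F(K)=\int R\,\dd\nu_F(\zeta)$, where $R=(K-\zeta)^{-1}$ and $\nu_F$ is a compactly supported complex measure that integrates all powers of $|\Imm\zeta|^{-1}$. Constants in estimates involving $R$ may therefore contain such powers.

\smallskip
\emph{Step 1: Localization.} Let $J'$ be a smooth function of $y$ that is bounded with all its derivatives. Then $[K,J']=-i\hb t^{-1}\sum_j\gamma_j\Ree[\nabla_jJ'\cdot d_j]$. Consequently
\begin{equation}\label{loc}
\|J'\psi\|_1\lesssim\|\psi\|_1,\qquad\|[K,J']R\psi\|+\|[R,J']\psi\|_1+\|[F(K),J']\psi\|_1\lesssim\hb t^{-1}\|\psi\| .
\end{equation}
Take $J'=1$ on the support of $J$, with $J_\infty J'=0$. Then $J_\infty RJ=-J_\infty[R,J'][K,J]R$. So $\|J_\infty RJ\psi\|_1\lesssim\hb^2t^{-2}\|\psi\|$, and both forms of Lemma~\ref{lem:err} satisfy
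\begin{equation}\label{err2}
|\la\psi',\mathcal R\,RJ\psi\ra|\lesssim t^{-6/5}\|\psi'\|_\hb\|RJ\psi\|_\hb+\hb^2t^{-2}\|\psi'\|_1\|\psi\| .
\end{equation}

Let $\|\psi\|=1$ and
\[
P=\la\psi,(1-\Theta)\psi\ra=\la\psi,(1-f^2)\psi\ra+\la f\psi,(1-J)f\psi\ra .
\]
By \eqref{res},
\begin{equation}\label{three}
\DD\Theta=f(\DD J)f-2\Ree\int R(\DD K+Q)RJf\,\dd\nu_f+2\Ree\int RQRJf\,\dd\nu_f .
\end{equation}
We bound the expectation of each term from below.

\smallskip
\emph{Step 2: The first term.} We have $\DD J=t^{-1}\iota\big(|y|-\Ree[\frac y{|y|}\cdot d]\big)\iota$. With $\psi'=\iota f\psi$, the expectation is therefore at least $t^{-1}\|\psi'\|(\delta\|\psi'\|-\|d\psi'\|)$. Choose $F\in\mathscr C_0^\infty(-\infty,2\varepsilon)$ with $0\leq F\leq1$ and $F=1$ on $[0,\varepsilon]$. Then $\psi'=F\psi'+[\iota,F]f\psi$. By \eqref{loc},
\[
\|d\psi'\|\leq\sqrt{2\varepsilon C_1}\,\|\psi'\|+C\hb t^{-1}.
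\]
So the first term is at least $-C\hb t^{-2}$.

\smallskip
\emph{Step 3: The second term.} By the spectral theorem,
\[
\|R\psi'\|_\hb^2=\|R^*\psi'\|_\hb^2\lesssim\la\psi',(1-f^2+\hb)\psi'\ra .
\]
This is $O(P+\hb)$ for $\psi'=\psi$, and also for $\psi'=Jf\psi=f\psi-(1-J)f\psi$. By \eqref{err2}, the second term is $O(t^{-6/5}(P+\hb))$.

\smallskip
\emph{Step 4: The third term.} Let $Z=QJ\geq0$. Since $[Q,R]=R[K,Q]R$ and $\int R^2\,\dd\nu_f=f_2^2$, we have
\[
\int RQRJf\,\dd\nu_f=f_2^2Zf_1^2+\int R^2[K,Q]RJf\,\dd\nu_f .
\]
The last integral has norm $O(\hb t^{-6/5})$ by \eqref{err2}. For $F\in\mathscr C_0^\infty(\R)$ write $[F,Z]=[F,Q]J+Q[F,J]$. Then \eqref{err2}, \eqref{loc} and $0\leq Q\lesssim K/t$ give
\[
|\la\psi',[F,Z]\psi''\ra|\lesssim\hb t^{-6/5}\|\psi'\|_1\|\psi''\| .
\]
Finally,
\[
f_2^2Zf_1^2=f_1f_2\,Z\,f_1f_2+f_2[f_2,Z]f_1^2-f_2[f_1,Z]f_1f_2 .
\]
The first operator on the right is nonnegative, and the others are $O(\hb t^{-6/5})$. So the third term of \eqref{three} is at least $-C\hb t^{-6/5}$.
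\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cl}]
(i) Take $y=v$ in Lemma~\ref{lem:apriori} and move the origin of time to $L$. For large $L$, the solution satisfies \eqref{boot} with $\varepsilon/4$ on $[0,\infty)$. The constant $D$ is finite by Lemma~\ref{lem:force}. Hence $N(t)=O(t^{-2})$. The statements about the field follow from \eqref{rep}, because $\dot w$ is integrable.

(ii) Keep this $L$, and let $\varepsilon$ be small. For nearby data, $D$ and $N_*(0)$ are uniformly bounded as long as \eqref{boot} holds. So $N(t)\leq C_*(L+t)^{-2}$ during that time, with a uniform $C_*$. Choose $t_2$ with $C_*/(L+t_2)\leq\varepsilon/4$. Then shrink the neighborhood so that \eqref{boot} holds with $\varepsilon/2$ on $[0,t_2]$. Integrating from $t_2$, we see that \eqref{boot} implies the same bounds with $3\varepsilon/4$. By continuity, \eqref{boot} holds for all times. Thus the velocities converge to an admissible limit, and a captured particle converges to $x_*$.

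(iii) The datum lies in $\mathcal Y$, and we have $N_*(0)=0$ and $\xi_0=-e^{-L^2\omega^2}\sum_i\sol_i(v_i)e_{q_i(0)}$. The force due to $e^{-it\omega}\xi_0$ is given by the first expression in \eqref{polar}, with an additional factor $e^{-L^2r^2}$ and with $|x|\leq CL+\bar vt$. The radial integral is $O(L^{-2})$. After two integrations by parts, it is also $O(|t-\theta\cdot x|^{-2})$. So $D$ is bounded uniformly in $L$. Hence $N\lesssim(L+t)^{-2}$ and $|w-v|\lesssim1/L$ as long as \eqref{boot} holds. For large $L$ we conclude as in (ii).

(iv) We follow \cite{KS} and omit the particle index. By energy conservation, $q$ is bounded and $|w|\leq\bar v<1$. By \eqref{lorentz}, $\dot w$ and $\ddot w$ are bounded. Write $\eta\cdot\nabla\sol(w)=\chi\omega^{-3/2}M(\hat k,w)\eta$, and define a real function $F_\theta$ by
\[
F_\theta\big(s-\theta\cdot q(s)\big)=\frac{M(\theta,w(s))\,\dot w(s)}{1-\theta\cdot w(s)}\qquad(s\geq0),
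\]
extended by zero to the left. It is bounded, and Lipschitz on a half-line. The integral in \eqref{rep} is bounded in the energy norm. Plancherel's theorem and Fatou's lemma therefore give
\[
\int_{S^2}\|\check\chi*F_\theta\|_{L^2(\R)}^2\,\dd\theta<\infty,
\]
where $\check\chi\in\mathscr C_0^\infty(\R)$ is the one-dimensional inverse Fourier transform of $\chi$, and the convolution is on $\R$. By uniform continuity, $\check\chi*F_\theta\to0$ at infinity for almost every $\theta$.

Pitt's form of Wiener's Tauberian theorem \cite[Theorem 9.7]{Ru} says that a bounded, slowly oscillating function tends to zero if its convolution with an $L^1$ kernel with nonvanishing Fourier transform does. Hence $F_\theta\to0$. By dominated convergence and \eqref{nondeg}, $\dot w\to0$. Now \eqref{rep} and Lemma~\ref{lem:force} show that the Lorentz force tends to zero, so $\nabla U(q)\to0$. Thus $q\to x_*$, and $w\to0$ because $\dot w$ is bounded.
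\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By linearity it suffices to consider a unit vector $\psi$. For the upper bound we may assume $\Delta_\psi<\infty$. Fix $T$ as in Section~\ref{sec:trap}. Since $\Delta(t)\lesssim K^0(t)$, Lemma~\ref{lem:finite} gives the upper bound on $[0,T]$.

At time $T$ we have $1-f^2\lesssim K$ and $1-J\lesssim K$. Together with
\[
\|(1-J)^{1/2}f\psi_T\|\leq\|(1-J)^{1/2}\psi_T\|+\|(1-f)\psi_T\|,
\]
this gives $1-\Theta(T)\lesssim K(T)\lesssim K^0(T)$. Proposition~\ref{prop:trap} and Gr\"onwall's lemma then yield $\la\psi_t,(1-\Theta(t))\psi_t\ra\lesssim\Delta_\psi$ for all $t\geq T$. Let $R=(1+K(t))^{-1}$. Since $1-R\lesssim1-f^2\leq1-\Theta$, we obtain
\begin{equation}\label{trunc}
\|K^{1/2}R\psi_t\|^2+\|(1-R)\psi_t\|^2=\la\psi_t,(1-R)\psi_t\ra\lesssim\Delta_\psi .
\end{equation}

Next we bound the energy of the tail $(1-R)\psi_t$. By Lemma~\ref{lem:err}, $\|[H,R]\|\lesssim\hb$. So $H_1RH_1^{-1}$ is uniformly bounded, and by duality and interpolation so is $H_1^{-1/2}RH_1^{1/2}$. With $\mathcal E_1=\mathcal E+\|V\|_\infty+1$, we have
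\[
H_1(1-R)\psi_t=(1-R)(H-\mathcal E)\psi_t+\mathcal E_1(1-R)\psi_t-[H,R]\psi_t .
\]
Apply $H_1^{-1/2}$ and use \eqref{energy} and \eqref{trunc}. This gives $\|H_1^{1/2}(1-R)\psi_t\|^2\lesssim\Delta_\psi$.

The nonnegative form $|d|^2+\la\hat c,\omega\hat c\ra+G_*$ is bounded both by $CK$ and by $CH_1$. We use the first bound on $R\psi_t$ and the second on $(1-R)\psi_t$, and find
\begin{equation}\label{full}
\|d\psi_t\|^2+\|\omega^{1/2}\hat c\,\psi_t\|^2+\la\psi_t,G_*\psi_t\ra\lesssim\Delta_\psi\qquad(t\geq T).
\end{equation}
For $G_\epsilon=|z|^2/(1+\epsilon|z|^2)$ we have $\DD G_\epsilon=\Ree[d\cdot\nabla G_\epsilon]$ and $|\nabla G_\epsilon|\leq2G_\epsilon^{1/2}$. Integrating and letting $\epsilon\to0$, we get
\[
\|z\psi_t\|\leq\|z\psi\|+\int_0^t\|d\psi_s\|\,\dd s\lesssim\la t\ra\Delta_\psi^{1/2}.
\]
Finally, $\hat c_\infty-\hat c=\sum_j(\sigma_j-\sol_j(v_j))(e_{x_j}-e_{q_j})$. By Lemma~\ref{lem:cloud} and $|w-v|\lesssim1/t$, its energy norm is $O(|z|/t)$. Together with \eqref{full}, this proves the upper bound.

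For the lower bound, let $\xi=ih_1^1(v_1)e_{x_1}$, and define $\hat\phi_\infty$ like $\hat\phi$, with $\hat c_\infty$ in place of $\hat c$. Then
\[
im_1[d_1^1,\hat\phi_\infty(\xi)]=2\hb\|h_1^1(v_1)\|^2+\hb\,\hat\phi_\infty(\partial_{x_1^1}\xi).
\]
Let $D=\la\psi_t,\Delta(t)\psi_t\ra$. Taking expectations and using \eqref{phi} with $\Omega=\omega$ gives $\hb\lesssim D+(\hb D)^{1/2}$. Hence $D\gtrsim\hb$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:cl}(i), the difference $\hat c_\infty(t)-(\hat a_{\rm rad}-e^{-it\omega}\beta)$ is a classical field whose energy tends to zero. This gives (i), and (ii) follows by the Cauchy--Schwarz inequality.

By dominated convergence, it suffices to prove (iii) for a single coherent state $\psi$. By Theorem~\ref{thm:main} and \eqref{phi}, the difference at time $t$ is at most
\[
C\hb^{1/2}+2\sum_j\big\|\la\xi_t,\sol_j(v_j)(e_{x_j}-e_{q_j})\ra\psi_t\big\| .
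\]
Each term of the sum is $O(\la t\ra\hb^{1/2})$. It is also at most $2\sup_{x_j}|\la\xi_t,\sol_j(v_j)e_{x_j}\ra|$. This does not depend on $\hb$, and it tends to zero as $t\to\infty$ by the dispersion of free waves, since $\bar\xi\cdot\sol_j(v_j)\in L^1$. The two bounds give uniform convergence.
\end{proof}

\appendix
\section{One-photon calculus}\label{app}

We prove Proposition~\ref{prop:b}. We first construct the symbol of $b$.

\begin{lemma}\label{lem:graf}
There are $W^0\in\R+\mathscr C_0^\infty(\R^3,\R)$, $W\in\mathscr C_0^\infty(\R^3,\R^3)$, and a smooth compactly supported field $S$ of nonnegative real symmetric $4\times4$ matrices, with the following properties. First, $\inf(W^0-|W|)>0$. Second, near each $v_j$ we have $W^0=\gamma_j$, $W=\gamma_jv_j$ and $S=0$. Third, for $\theta\in S^2$ and $\theta^0=1$,
\begin{equation}\label{graf}
-(\theta-y)\cdot\nabla_y\big(W^0(y)-W(y)\cdot\theta\big)=\sum_{\mu,\nu=0}^3S^{\mu\nu}(y)\,\theta^\mu\theta^\nu .
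\end{equation}
\end{lemma}

\begin{proof}
The function $\min_j\gamma_j(1-v_j\cdot y)$ is concave, and positive on the closed unit ball. Since $\gamma_i\gamma_j(1-v_i\cdot v_j)>1$ for $i\neq j$, it equals $\gamma_j(1-v_j\cdot y)$ near $v_j$. Its convolution $\tau$ with a narrow even mollifier has the same three properties. Let
\[
B_0(y,\theta)=\tau(y)+(\theta-y)\cdot\nabla\tau(y).
\]
By concavity $B_0(y,\theta)\geq\tau(\theta)>0$. Near $v_j$ we have $B_0=\gamma_j(1-v_j\cdot\theta)$. Moreover
\[
-(\theta-y)\cdot\nabla_yB_0=-\nabla^2\tau(y)\,[\theta-\theta^0y,\ \theta-\theta^0y],
\]
which is a nonnegative quadratic form in $(\theta^0,\theta)$.

Let $\vartheta_1(|y|)$ increase smoothly from $0$ to $1$ on $r_1\leq|y|\leq r_1+1$. Define $W^0$ and $W$ by
\[
W^0-W\cdot\theta=(1-\vartheta_1)B_0+\vartheta_1M_0,
\]
with $M_0$ a constant. The left side of \eqref{graf} is then $1-\vartheta_1$ times the form above, plus
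\[
\vartheta_1'\,|y|\,M_0\Big(1-\frac{y\cdot\theta}{|y|^2}\Big)\Big(1-\frac{B_0}{M_0}\Big).
\]
Take first $r_1$ and then $M_0$ large. The product of the two brackets is then $1$ plus a quadratic form in $(\theta^0,\theta)$ with small coefficients. Writing $1=\frac12((\theta^0)^2+|\theta|^2)$ makes it a positive form.
\end{proof}

Choose $\delta_0$ such that the balls $|y-v_j|\leq3\delta_0$ are disjoint and lie in the above neighborhoods. Let $J_j$ be smooth, supported in the $j$-th ball, and equal to $1$ for $|y-v_j|\leq2\delta_0$. Let $X=i\nabla_k$ be the photon position. Put $F_t=F(X/t)$, $k^0=\omega$ and $\mathfrak n=\varkappa e^{-\omega/\varkappa}$. We define
\begin{gather*}
b=b_0+b_1+\mathfrak n,\qquad b_0=\Ree[W^0_t\omega-W_t\cdot k],\qquad b_1=-\sum_j\gamma_j\Ree\big[(J_j)_t\,k\cdot(w_j(t)-v_j)\big],\\
\mm=\frac1t\sum_{\mu,\nu}\Ree\Big[S_t^{\mu\nu}\frac{k^\mu k^\nu}\omega\Big]+\frac{C_0}{t^2}-\dot{\mathfrak n},
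\end{gather*}
with $C_0$ large. Note that $-t\dot{\mathfrak n}=\frac45\Omega e^{-\omega/\varkappa}\geq0$, and that $\omega+\mathfrak n$ is comparable to $\Omega$.

\begin{proof}[Proof of Proposition~\ref{prop:b}]
Write $Z\in\mathcal O(\lambda)$ if $\|\Omega^sZ\Omega^{-s}\|\leq C_s\lambda$ for all real $s$. For $F\in\R+\mathscr C_0^\infty$, the operator $F_t$ is a constant plus an integral of the translations $k\mapsto k+\eta/t$ against a Schwartz function of $\eta$. We have
\[
\Omega(k+\eta/t)\leq\Big(1+\frac{|\eta|}{t\varkappa}\Big)\Omega(k),\qquad0\leq|k+\eta|-|k|-\eta\cdot\hat k\leq\frac{|\eta|^2}{2|k|}.
\]
Hence, for uniformly Lipschitz functions $m(k)$,
\begin{equation}\label{calc}
F_t\in\mathcal O(1),\qquad[m,F_t]\in\mathcal O(t^{-1}),\qquad\big(i[\omega,F_t]-t^{-1}(\nabla F)_t\cdot\hat k\big)\,\omega\in\mathcal O(t^{-2}),
\end{equation}
and $\|\Omega^{-1/2}F_t\Omega^{1/2}-F_t\|\lesssim(t\varkappa)^{-1}$.

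The functions $m_\mu=k^\mu\omega^{-1/2}$ are H\"older continuous of order $\frac12$. So $\|[m_\mu,[m_\nu,F_t]]\|\lesssim1/t$. For a nonnegative symmetric matrix $(F^{\mu\nu})$ of such symbols, we obtain the G\aa rding inequality
\begin{equation}\label{gard}
\sum\Ree\Big[F_t^{\mu\nu}\frac{k^\mu k^\nu}\omega\Big]=\sum m_\mu F_t^{\mu\nu}m_\nu+\frac12\sum[m_\mu,[m_\nu,F_t^{\mu\nu}]]\geq-\frac Ct .
\end{equation}

\smallskip
(i) By \eqref{gard}, $\mm\geq0$ for large $C_0$. For small $c>0$, the form $\frac12(W^0-c)((\theta^0)^2+|\theta|^2)-\theta^0\,W\cdot\theta$ is nonnegative. So \eqref{gard} also gives $b_0\geq c\omega-C/t$. Since $\pm b_1\lesssim\Omega/t$ and $t\varkappa\to\infty$, we get $b\gtrsim\Omega$ for large $t$.

By \eqref{calc}, both $b$ and $t\mm$ are finite sums of the form
\begin{equation}\label{form}
\sum F_t\,m+\mathcal O(t^{-1}),\qquad m\text{ uniformly Lipschitz},\quad|m|\lesssim\Omega .
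\end{equation}
This gives the upper bounds on $b$ and $\mm$. It also shows that $b\,\Omega^{-1}$ differs from the invertible operator $\Omega^{-1/2}b\,\Omega^{-1/2}$ by $O((t\varkappa)^{-1})$. So for large $t$, the map $b:D(\omega)\to\mathfrak H$ is bijective. Hence $b$ is self-adjoint and $b^2$ is comparable to $\Omega^2$. The differentiability of $b$ and the bound on $\dot b$ follow from $\partial_tF_t=-t^{-1}(y\cdot\nabla F)_t$.

\smallskip
(ii) The last formula, together with \eqref{calc} and \eqref{graf}, gives
\[
\dot b_0+i[\omega,b_0]=-\frac1t\sum\Ree\Big[S_t^{\mu\nu}\frac{k^\mu k^\nu}\omega\Big]+\mathcal O(t^{-2}).
\]
Since $|w-v|\lesssim t^{-1}$ and $|\dot w|\lesssim t^{-2}$, we have $\pm(\dot b_1+i[\omega,b_1])\lesssim t^{-2}\Omega$. The first claim follows because $t^{-2}\leq t^{-6/5}\Omega$.

For the second claim we use \eqref{form} and
\[
[F_tm,F'_tm']=F_t[m,F'_t]m'-F'_t[m',F_t]m .
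\]
These show that $[b,t\mm]\,\Omega^{-1}\in\mathcal O(t^{-1})$.

\smallskip
(iii) The operators $b-\gamma_j(\omega-k\cdot w_j)$ and $\mm$ consist of two kinds of terms. The first kind is multiplication by a function that is $O(\Omega e^{-\omega/\varkappa}+t^{-2})$. Since $|\xi|\lesssim\omega^{-1/2}|\chi_j|$, it contributes $O(\varkappa^{3/2})=O(t^{-6/5})$ to the norm $\|\cdot\|_*$.

The second kind is $\Ree[F_tm]$, where $F$ vanishes for $|y-v_j|\leq2\delta_0$, and $m$ is homogeneous of degree one and smooth away from the origin. On the support of $F_t$ we have $|X-x_j|\geq\delta_0t$. Split $\xi$ and $m\xi$ smoothly at $\omega\sim1/t$. Estimate the low frequency parts directly, and the high frequency parts by $Ct^{-3}\||X-x_j|^3\,\cdot\,\|$. This gives
\[
\|F_t\xi\|\lesssim t^{-1},\qquad\|F_tm\xi\|\lesssim t^{-2}.
\]
The same bounds hold for $\nabla F$. Since $[k,F_t]=-it^{-1}(\nabla F)_t$, we also get $\|\omega F_t\xi\|\lesssim t^{-2}$. Therefore
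\[
\|F_tm\xi\|_*\lesssim\varkappa^{-1/2}t^{-2}=t^{-8/5},\qquad\|mF_t\xi\|_*\lesssim\|\omega^{1/2}F_t\xi\|+\|\omega F_t\xi\|\lesssim t^{-3/2}.\qedhere
\]
\end{proof}

\end{document}
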